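\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{term}{Terminology}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\overline{Ric}}
\newcommand{\Ko}{\mathring{K}}
\newcommand{\E}{\mathcal{E}}

\title{A timelike Alexandrov theorem in Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
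We show that a closed connected acausal codimension 2 submanifold of Schwarzschild spacetime with spacelike mean curvature vector lies in a totally umbilical spacelike slice if and only if it has a parallel timelike normal of constant expansion. This is the equality case of a one-parameter family of sharp inequalities, valid in every static spacetime satisfying the null convergence condition. As an application, we characterize the spheres of symmetry by the constancy of $|H|$ and a single integral condition.
\end{abstract}
\maketitle

\section{Introduction}
Alexandrov \cite{A} showed that round spheres are the only closed embedded hypersurfaces of constant mean curvature in Euclidean space. The integral proofs of Reilly \cite{Re} and Ros \cite{Ros} rest on sharp inequalities of Heintze--Karcher type. By extending these inequalities, Brendle \cite{B} reached the same conclusion in the time slices of Schwarzschild spacetime and in many other warped products.

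For a codimension 2 submanifold $\Sigma$ of a spacetime, the problem takes the following form. Suppose that $\Sigma$ has a parallel normal vector field, and that its mean curvature in this direction is constant. Must $\Sigma$ lie in a totally umbilical hypersurface? Wang, Wang and Zhang \cite{WWZ} treated null normals, for which the hypersurface is a null cone. The present paper treats timelike normals.

We work in dimension $n+1$, $n\ge3$, with the following spacetimes $(V,\bar g)$.

\begin{assumption}\label{assumption}
The metric
\[
\bar g=-f^2(r)dt^2+\frac{1}{f^2(r)}dr^2+r^2g_{S^{n-1}},\qquad f:I\to(0,\infty),
\]
is smooth and satisfies the null convergence condition: $\Ric(W,W)\ge0$ for all null vectors $W$. Moreover, either
\begin{enumerate}
\item[(i)] $I=[0,r_1)$ and $r=0$ is a smooth center, or
\item[(ii)] $I=(r_0,r_1)$ with $r_0>0$, and $f^2$ extends smoothly to $r_0$ and vanishes there.
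\end{enumerate}
\end{assumption}
Here $r_1\le\infty$. Case (i) covers the static patches of the Lorentz space forms. Case (ii) covers the exteriors of the Schwarzschild, Schwarzschild--(anti-)de Sitter and Reissner--Nordstr\"om black holes.

Throughout, $\Sigma$ is a smooth, closed, embedded, spacelike codimension 2 submanifold with mean curvature vector $H$. It is \emph{acausal} if no two of its points are joined by a causal curve. The \emph{expansion} of a normal vector field $N$ is $\dv_\Sigma N=-\la H,N\ra$.

\begin{defn}
Suppose that $H$ is spacelike, that is, $\la H,H\ra>0$. Put $e_n^H=-H/|H|$, and let $e_{n+1}^H$ be the future unit normal orthogonal to it. The connection 1-form of this frame is $\alpha_H=\la De_n^H,e_{n+1}^H\ra$.
\end{defn}

\begin{term}
For $\lambda\in\R$, a \emph{standard $\lambda$-hyperboloid} is a hypersurface
\begin{equation}\label{hyperboloid}
t=t_0+\phi_\lambda(r),\qquad \phi_\lambda'(r)=\frac{\lambda r}{f^2\sqrt{f^2+\lambda^2r^2}} .
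\end{equation}
It is spacelike, and all its principal curvatures equal $\lambda$. For $\lambda=0$ it is a time slice, and the limits $\lambda\to\pm\infty$ are the \emph{standard null cones}. A \emph{sphere of symmetry} is a sphere on which $t$ and $r$ are constant. If $\bar g$ has constant curvature on a region $\{r\le r_*\}$, we enlarge both classes to account for the additional isometries. In such a region, every spacelike hypersurface with all principal curvatures equal to $\lambda$ counts as a standard $\lambda$-hyperboloid, and every totally umbilical round sphere counts as a sphere of symmetry.
\end{term}

A parallel outgoing null normal of constant expansion exists exactly when
\begin{equation}\label{CNNC}
\alpha_H=-d\log|H| .
\end{equation}
By \cite{WWZ}, a solution of \eqref{CNNC} lies in a standard null cone, provided that its null hypersurface meets a time slice in a smooth embedded hypersurface. Hijazi, Montiel and Raulot \cite{HMR} relaxed this proviso in Minkowski spacetime, and Kwong and Wang \cite{KW} weakened the equation to integral conditions. Chen and Wang \cite{CW} proved that the cross sections of a standard null cone are infinitesimally rigid for \eqref{CNNC}, and that those with constant $|H|$ are spheres of symmetry. For timelike normals, the closest result is that of Chen, Wang and Wang \cite{CWW}. It concerns zero expansion, that is, $\alpha_H=0$, and assumes that $\Sigma$ is star-shaped or is a topological sphere in $\R^{3,1}$.

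Our main theorem allows any value of the expansion. It requires no star-shapedness, no condition on the topology, and no regularity of the null hypersurfaces of $\Sigma$.

\begin{theorem}\label{main}
Let $(V,\bar g)$ satisfy Assumption \ref{assumption}, and let $\Sigma$ be connected and acausal with spacelike mean curvature vector. For each $\lambda\in\R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has a future unit timelike normal that is parallel in the normal bundle and has constant expansion $(n-1)\lambda$.
\item[(b)] $\Sigma$ satisfies
\begin{equation}\label{equation}
\alpha_H=d\sinh^{-1}\frac{(n-1)\lambda}{|H|}.
\end{equation}
\item[(c)] $\Sigma$ lies in a standard $\lambda$-hyperboloid.
\end{enumerate}
\end{theorem}

Equation \eqref{equation} tends to \eqref{CNNC} as $\lambda\to\infty$. The second theorem frees the constant norm theorem of \cite{CW} from the null cone. We write $T=\pl/\pl t$, and $T^\top=-f^2\na t$ for its component tangent to $\Sigma$.

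\begin{theorem}\label{constant norm}
Let $(V,\bar g)$ and $\Sigma$ be as in Theorem \ref{main}. If $|H|$ is constant and $\int_\Sigma\alpha_H(T^\top)\le0$, then $\Sigma$ is a sphere of symmetry. In particular, the spheres of symmetry are the only such submanifolds solving
\[
|H|=const.,\qquad \dv(f^2\alpha_H)=0 .
\]
\end{theorem}

Both theorems come from an inequality that needs no spherical symmetry. Let $N_\lambda$ be the unique future unit normal of expansion $(n-1)\lambda$. Let $\nu_\lambda$ be the unit normal orthogonal to $N_\lambda$ with $\la H,\nu_\lambda\ra<0$, and put $\alpha_\lambda=\la D\nu_\lambda,N_\lambda\ra$. The boundary of a compact spacelike hypersurface is \emph{outer untrapped} if $H$ is spacelike and $\la H,\nu\ra<0$ for the outward conormal $\nu$.

\begin{theorem}\label{inequality}
Let $(\R\times B^n,-f^2dt^2+g)$ be any static spacetime satisfying the null convergence condition. Let $\Sigma$ be the boundary of a smooth spacelike graph over a compact connected domain $\Omega\subset B$, and suppose that $\Sigma$ is outer untrapped. Then for every $\lambda\in\R$,
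\begin{equation}\label{HK}
\int_\Sigma\Big[\alpha_\lambda(T^\top)-(n-1)\lambda\la T,\nu_\lambda\ra\Big]\ \ge\ n(n-1)\lambda^2\int_\Omega f\,dV_g .
\end{equation}
Equality holds if and only if $\Sigma$ bounds a spacelike graph over $\Omega$ with all principal curvatures equal to $\lambda$.
\end{theorem}

In a time slice, \eqref{HK} with $\lambda\neq0$ is Brendle's Heintze--Karcher inequality. Its limit as $\lambda\to\infty$ is the spacetime Heintze--Karcher inequality of \cite{WWZ}. At $\lambda=0$ it is a nonlinear form of the inequality of Miao, Tam and Xie \cite{MTX}; see Remark \ref{special cases}.

The arguments of \cite{B,WWZ} move $\Sigma$ along normal geodesics. We instead span $\Sigma$ by a hypersurface of constant mean curvature $n\lambda$ and prove that this hypersurface is umbilical. The divergence identity used in its interior is classical \cite{Mo,SW,ABC}. The difficulty is the boundary term, which depends on the unknown angle at which the hypersurface meets $\Sigma$. After a multiple of the flux of $T$ is added, this term is largest, at each point, when the normal of the hypersurface is $N_\lambda$. A pointwise optimization over normal frames also underlies the canonical gauge of Wang and Yau \cite{WY}. To deal with the horizon, we replace the black hole by a core of constant curvature.

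Section 2 contains the preliminaries, including the removal of the horizon. Theorems \ref{inequality}, \ref{main} and \ref{constant norm} are proved in Sections 3, 4 and 5 respectively. The Dirichlet problem is solved in the appendix.

Two related questions are not settled here. One is the case of a parallel spacelike normal. The other is whether the weight $f^2$ in Theorem \ref{constant norm} can be dropped in Schwarzschild spacetime, leaving the time-flat condition $\dv\alpha_H=0$ of Bray and Jauregui \cite{BJ}.

\section{Geometry of codimension 2 submanifolds in static spacetimes}

\subsection{Spacelike graphs}
Let $M=\{t=u(x):x\in\Omega\}$ be a graph in a static spacetime $(\R\times B,-f^2dt^2+g)$. It is spacelike when $f|du|_g<1$. Let $\gamma$ be its induced metric, $N$ its future unit normal, and $K(X,X')=\la D_XN,X'\ra$ its second fundamental form. Decompose
\[
T=vN+Y,\qquad v=-\la T,N\ra>0,
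\]
with $Y$ tangent to $M$. Then
\begin{equation}\label{graph}
v=\frac{f}{\sqrt{1-f^2|du|_g^2}},\qquad N=v\,(f^{-2}T+\na^gu),\qquad v\,dV_\gamma=f\,dV_g .
\end{equation}
If $\tr K$ is constant and $\xi$ is a Killing field, we have the Jacobi equation
\begin{equation}\label{Jacobi}
\Delta_M\la\xi,N\ra=\big(|K|^2+\Ric(N,N)\big)\la\xi,N\ra .
\end{equation}

The functions with $f|du|_g<1$ and given boundary values form a convex set, and $\la H,\nu\ra$ never vanishes when $H$ is spacelike. So being outer untrapped does not depend on the choice of the spanning graph over $\Omega$.

\subsection{Static spherically symmetric spacetimes}
Let $(V,\bar g)$ satisfy Assumption \ref{assumption}, and set
\[
F=f^2,\qquad \kappa=\frac{1-F}{r^2},\qquad G=r^{n-2}(1-F)+\tfrac12r^{n-1}F'=-\tfrac12r^{n+1}\kappa' .
\]
We split a vector as $X=X_1+X_2$, with $X_1$ in the $(t,r)$-plane and $X_2$ tangent to the sphere. Two consequences of the curvature formulas for warped products are needed. For a null vector $W$,
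\[
\Ric(W,W)=\Big(\frac{F''}{2}+(n-3)\frac{F'}{2r}+(n-2)\kappa\Big)|W_2|^2=\frac{G'}{r^{n-1}}|W_2|^2 .
\]
If $Z$ is a unit vector tangent to the sphere and $X,N,Z$ are mutually orthogonal, then
\begin{equation}\label{curvature}
\la\bar R(Z,X)N,Z\ra=-\frac{F'}{2r}\la X_1,N_1\ra+\kappa\la X_2,N_2\ra=\frac{G}{r^n}\la X_2,N_2\ra .
\end{equation}
Thus the null convergence condition says that $G$ is nondecreasing. In case (ii) we have $G(r_0)>0$, so $G>0$ everywhere. In case (i) we have $G(0)=0$, so $G\ge0$. If $G(r_*)=0$ for some $r_*>0$, then $\kappa$ is constant on $\{r\le r_*\}$, and $\bar g$ has constant curvature there.

The next lemma identifies the umbilical slices; compare \cite{Wo}.

\begin{lemma}\label{umbilical}
The hypersurfaces \eqref{hyperboloid} satisfy $K=\lambda\gamma$. Conversely, let $M$ be a spacelike graph over a connected domain with $K=\lambda\gamma$. If $G>0$ at some point of $M$, then $M$ is contained in one of the hypersurfaces \eqref{hyperboloid}.
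\end{lemma}
\begin{proof}
For a graph $t=u(r)$, the principal curvatures along the spheres equal $N(r)/r$, and $\tr K=r^{1-n}(r^{n-1}N(r))'$. By \eqref{graph}, $N(r)=\lambda r$ is equivalent to $u'=\phi_\lambda'$. So a radial graph satisfies $K=\lambda\gamma$ exactly when $u'=\phi_\lambda'$.

Now let $M$ be as in the converse. At a point where $G>0$, choose a unit vector $Z$ tangent to the sphere and orthogonal to $N_2$, which is possible since $n\ge3$. Put $X=N_2+|N_2|^2N$. Then $X,N,Z$ are mutually orthogonal. Since $K$ is parallel, the Codazzi equation and \eqref{curvature} give $(1+|N_2|^2)|N_2|^2=0$.

Hence, for every rotation field $\xi$, the function $\la\xi,N\ra$ vanishes on an open subset of $M$. By \eqref{Jacobi} and unique continuation it vanishes on all of $M$. So $u$ is locally a function of $r$ away from the center. The first paragraph gives $d(u-\phi_\lambda(r))=0$, and the domain is connected.
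\end{proof}

\subsection{Normal frames and the Minkowski formula}
Suppose that $H$ is spacelike. For $s\in\R$, define
\[
\nu(s)=\cosh s\,e_n^H+\sinh s\,e_{n+1}^H,\qquad N(s)=\sinh s\,e_n^H+\cosh s\,e_{n+1}^H .
\]
Every future unit normal field is $N(\theta)$ for some function $\theta$ on $\Sigma$, and
\begin{equation}\label{boost}
-\la H,N(\theta)\ra=|H|\sinh\theta,\qquad \la D\nu(\theta),N(\theta)\ra=\alpha_H-d\theta .
\end{equation}
Therefore $\nu_\lambda=\nu(\theta_\lambda)$ and $N_\lambda=N(\theta_\lambda)$, where
\begin{equation}\label{gauge}
\theta_\lambda=\sinh^{-1}\frac{(n-1)\lambda}{|H|},\qquad\text{and}\qquad \alpha_\lambda=\alpha_H-d\theta_\lambda .
\end{equation}

Under Assumption \ref{assumption}, consider the conformal Killing--Yano form $Q=r\,dr\wedge dt$. It satisfies
\begin{equation}\label{CKY}
(D_ZQ)(X,X')=\la T,X\ra\la Z,X'\ra-\la T,X'\ra\la Z,X\ra .
\end{equation}
Indeed, $dr\wedge dt$ is parallel along the $(t,r)$-plane, while $D_Zdr=\frac Fr\la Z,\cdot\ra$ and $D_Zdt=0$ for $Z$ tangent to the sphere. The first formula below is the Minkowski formula of \cite{WWZ}, written in our frame.

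\begin{lemma}\label{Minkowski}
Let $\alpha_\lambda^\sharp$ be the vector field dual to $\alpha_\lambda$. Then
\[
\int_\Sigma\Big[(n-1)\la T,\nu_\lambda\ra+(n-1)\lambda\,Q(\nu_\lambda,N_\lambda)+Q(\alpha_\lambda^\sharp,N_\lambda)\Big]=0 .
\]
If $\Sigma$ is the outer untrapped boundary of a spacelike graph over $\Omega$, then
\[
\int_\Sigma Q(\nu_\lambda,N_\lambda)=n\int_\Omega f\,dV_g .
\]
\end{lemma}
\begin{proof}
In an orthonormal frame $e_a$ of $\Sigma$, the divergence of the 1-form $Q(\cdot,\nu_\lambda)$ is
\[
\sum_a(D_{e_a}Q)(e_a,\nu_\lambda)+Q(H,\nu_\lambda)+\sum_aQ(e_a,D_{e_a}\nu_\lambda).
\]
The first term is $-(n-1)\la T,\nu_\lambda\ra$ by \eqref{CKY}. Since $H=\la H,\nu_\lambda\ra\nu_\lambda+(n-1)\lambda N_\lambda$, the second is $-(n-1)\lambda Q(\nu_\lambda,N_\lambda)$. The tangential part of $D\nu_\lambda$ is symmetric and its normal part is $-\alpha_\lambda\otimes N_\lambda$, so the third is $-Q(\alpha_\lambda^\sharp,N_\lambda)$. Integration gives the first formula.

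The same computation on the graph gives $\dv_MQ(\cdot,N)=nv$. Along $\Sigma$, the frames $(\nu,N)$ and $(\nu_\lambda,N_\lambda)$ differ by a boost, so $Q(\nu,N)=Q(\nu_\lambda,N_\lambda)$. The second formula follows from the divergence theorem and \eqref{graph}.
\end{proof}

\subsection{Acausal submanifolds}
We first reduce case (ii) of Assumption \ref{assumption} to case (i). Replacing a black hole by a core of constant curvature is a familiar idea in physics \cite{MM}. The point here is that it preserves all our hypotheses.

\begin{lemma}\label{core}
Let $\Sigma$ be acausal in a spacetime of case \textup{(ii)}. There are $b<\min_\Sigma r$ and a spacetime of case \textup{(i)} that coincides with the given one on $\{r\ge b\}$ and in which $\Sigma$ is still acausal.
\end{lemma}
\begin{proof}
Let $\rho=\min_\Sigma r$. Since $\int_{r_0}^\rho dr/F=\infty$, we can choose $r_0<a<b<\rho$ with
\begin{equation}\label{depth}
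\int_b^\rho\frac{dr}{F}>\max_\Sigma t-\min_\Sigma t .
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,a]$ and $\chi=1$ on $[b,\infty)$. On $[0,r_1)$ define
\[
\tilde G=\chi G,\qquad \tilde\kappa(r)=\kappa(b)+2\int_r^b\frac{\tilde G(s)}{s^{n+1}}ds,\qquad \tilde F=1-r^2\tilde\kappa .
\]
Then $\tilde F=F$ for $r\ge b$. On $[a,b]$ we have $\tilde\kappa\le\kappa$, so $\tilde F\ge F>0$. On $[0,a]$ the function $\tilde F=1-\tilde\kappa(a)r^2$ is monotone and positive at both endpoints. So $\tilde F$ is positive and defines a metric with a smooth center. This metric satisfies the null convergence condition because $\tilde G$ is nondecreasing.

Along a future-directed causal curve, $dt\ge|dr|/\tilde F$. By \eqref{depth}, a causal curve joining two points of $\Sigma$ cannot reach $\{r=b\}$. It would therefore be a causal curve of the original spacetime, which is excluded.
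\end{proof}

\begin{lemma}\label{span}
In a spacetime of case \textup{(i)}, let $\Sigma$ be connected and acausal with spacelike mean curvature vector. Then $\Sigma$ bounds a smooth spacelike graph over a compact connected domain $\Omega\subset\{r\le\max_\Sigma r\}$, and $\Sigma$ is outer untrapped.
\end{lemma}
\begin{proof}
The projection of $\Sigma$ to a time slice is an injective immersion, and the slice is diffeomorphic to $\R^n$. Hence the image bounds a compact connected domain $\Omega\subset\{r\le\max_\Sigma r\}$, and $\Sigma$ is the graph of a function $\tau$ on $\pl\Omega$.

In this proof lengths are measured in the metric $f^{-2}g$, so that a graph is spacelike when its slope is less than $1$. Let $d_\Omega$ be the intrinsic distance of $\Omega$. For distinct $x,y\in\pl\Omega$ we have $|\tau(x)-\tau(y)|<d_\Omega(x,y)$, since otherwise a shortest path would lift to a causal curve joining two points of $\Sigma$. Near the diagonal the ratio of the two sides stays away from $1$, because $\Sigma$ is spacelike. So $\tau$ is $c$-Lipschitz for some $c<1$, and
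\[
\tau_1(x)=\min_{y\in\pl\Omega}\big(\tau(y)+c\,d_\Omega(x,y)\big)
\]
is a $c$-Lipschitz extension to $\Omega$.

To smooth it, let $\delta$ be the distance to $\pl\Omega$. Extend $\tau$ to a function $\tau_0$ that is constant along the normal geodesics of a thin collar. There $|d\tau_0|\le c'$ for some $c'\in(c,1)$, and $|\tau_1-\tau_0|\le\delta$. Fix $0<\epsilon<1-c'$. Take a logarithmic cutoff $\eta(\delta)$, supported in the collar and equal to $1$ near $\pl\Omega$, with $|\eta'|\le\epsilon/\delta$. The function $\eta\tau_0+(1-\eta)\tau_1$ is smooth near $\pl\Omega$ and has slope at most $c'+\epsilon<1$. Mollifying it in the interior gives a smooth spacelike graph $M$ with $\pl M=\Sigma$.

It remains to determine the sign of $\la H,\nu\ra$, and one point suffices because $\Sigma$ is connected. Let $w=t+\int_0^rds/F$. For $r>0$,
\[
\bar g=-F\,dw^2+2\,dw\,dr+r^2g_{S^{n-1}},\qquad D^2w=-\tfrac12F'dw^2+r\,g_{S^{n-1}},
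\]
and $Dw$ is null. The function $w-t$ is the distance from the center, and $M$ has slope less than $1$. So the maximum of $w$ on $M$ is attained at a point $p\in\Sigma$ with $r(p)>0$. There $Dw$ is a null normal of $\Sigma$ with $\la Dw,\nu\ra\ge0$, and hence $\la Dw,\nu\ra>0$. Since $T_p\Sigma\subset\ker dw$,
\[
0\ge\Delta_\Sigma w=\frac{n-1}{r}+\la H,Dw\ra\qquad\text{at }p .
\]
Thus the spacelike normals $-H$ and $\nu$ both pair positively with the null normal $Dw$. They lie in the same component of the set of spacelike normals, which means that $\la H,\nu\ra<0$.
\end{proof}

\section{A family of Heintze--Karcher inequalities}
In this section the spacetime is static but need not be spherically symmetric. Denote by $\E_\lambda(\Sigma)$ the left side of \eqref{HK} minus the right side. Theorem \ref{inequality} follows from an exact formula for this quantity.

\begin{prop}\label{identity}
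Let $M$ be a spacelike graph over $\Omega$ with $\tr K=n\lambda$ and outer untrapped boundary $\Sigma$. Put $\Ko=K-\lambda\gamma$, and define $\theta$ on $\Sigma$ by $N=N(\theta)$. Then
\begin{equation}\label{deficit}
\begin{split}
\E_\lambda(\Sigma)&=\int_M\Big[v|\Ko|^2-\Ric(Y,N)\Big]\\
&\quad+2\int_\Sigma|H|\int_{\theta_\lambda}^{\theta}(\sinh s-\sinh\theta_\lambda)\,\big|\la T,N(s)\ra\big|\,ds .
\end{split}
\end{equation}
\end{prop}
\begin{proof}
Since $T$ is Killing, the symmetric part of $\na Y$ is $-vK$. Taking the trace and using \eqref{graph}, we obtain the flux formula
\begin{equation}\label{flux}
\int_\Sigma\la T,\nu\ra=-n\lambda\int_\Omega f\,dV_g .
\end{equation}
As $\tr K$ is constant, the Codazzi equation gives $\dv_M\Ko=\Ric(\cdot,N)$. Hence
\[
\dv_M\big(\Ko(Y,\cdot)\big)=\Ric(Y,N)-v|\Ko|^2 .
\]
If $\mathcal D$ denotes the integral over $M$ in \eqref{deficit}, then
\begin{equation}\label{bulk}
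\mathcal D=-\int_\Sigma\Ko(Y,\nu).
\end{equation}

We compute the boundary term. Because $\Sigma$ is outer untrapped, $\nu=\nu(\theta)$. Along $\Sigma$ we have $Y=T^\top+\la T,\nu\ra\nu$, and \eqref{boost} gives
\[
\Ko(\cdot,\nu)\big|_{T\Sigma}=-(\alpha_H-d\theta),\qquad \Ko(\nu,\nu)=(n-1)\lambda-|H|\sinh\theta .
\]
The Killing equation also gives $\dv_\Sigma T^\top=\la H,T\ra$. Integrating $d\theta(T^\top)$ by parts, we find
\[
\mathcal D=\int_\Sigma\Big[\alpha_H(T^\top)+\theta\la H,T\ra+\big(|H|\sinh\theta-(n-1)\lambda\big)\la T,\nu(\theta)\ra\Big].
\]
By \eqref{flux}, this can be rewritten as
\begin{equation}\label{with flux}
\mathcal D=\int_\Sigma\Big[\alpha_H(T^\top)+\Phi(\theta)\Big]-n(n-1)\lambda^2\int_\Omega f\,dV_g,
\end{equation}
where at each point of $\Sigma$ we define
\[
\Phi(s)=s\la H,T\ra+\big(|H|\sinh s-2(n-1)\lambda\big)\la T,\nu(s)\ra .
\]

Now $\Phi(\theta_\lambda)=\theta_\lambda\la H,T\ra-(n-1)\lambda\la T,\nu_\lambda\ra$. By \eqref{gauge} and the same integration by parts, the right side of \eqref{with flux} becomes $\E_\lambda(\Sigma)$ when $\theta$ is replaced by $\theta_\lambda$. Therefore
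\[
\E_\lambda(\Sigma)=\mathcal D-\int_\Sigma\int_{\theta_\lambda}^\theta\Phi'(s)\,ds .
\]
Finally, $\nu'(s)=N(s)$ and $H=-|H|\cosh s\,\nu(s)+|H|\sinh s\,N(s)$. The terms of $\Phi'$ that contain $\la T,\nu(s)\ra$ cancel, leaving
\[
\Phi'(s)=2\big(|H|\sinh s-(n-1)\lambda\big)\la T,N(s)\ra .
\]
Since $(n-1)\lambda=|H|\sinh\theta_\lambda$ and $\la T,N(s)\ra<0$, this proves \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
By Proposition \ref{Dirichlet}, $\Sigma$ bounds a smooth spacelike graph $M$ over $\Omega$ with $\tr K=n\lambda$. At a point of $M$, write
\begin{equation}\label{tilt}
N=\cosh\beta\,e_0+\sinh\beta\,e_1,
\end{equation}
where $e_0=T/f$ and $e_1$ is a unit vector tangent to the time slice. Then $v=f\cosh\beta$ and $Y=-f\sinh\beta\,(\sinh\beta\,e_0+\cosh\beta\,e_1)$. The time slices are totally geodesic, so $\Ric(e_0,e_1)=0$, and
\[
-\Ric(Y,N)=f\sinh^2\beta\cosh\beta\;\Ric(e_0+e_1,e_0+e_1)\ge0 .
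\]
The inner integral in \eqref{deficit} is nonnegative whether $\theta\ge\theta_\lambda$ or $\theta\le\theta_\lambda$. Hence $\E_\lambda(\Sigma)\ge\int_Mv|\Ko|^2\ge0$, and equality in \eqref{HK} forces $\Ko=0$.

Conversely, suppose that $\Sigma$ bounds a graph with $K=\lambda\gamma$. Its normal has expansion $(n-1)\lambda$ on $\Sigma$, so $\theta=\theta_\lambda$. Moreover $\mathcal D=0$ by \eqref{bulk}. Thus $\E_\lambda(\Sigma)=0$.
\end{proof}

\begin{remark}\label{special cases}
(1) If $\Sigma$ lies in a time slice, then $T^\top=0$ and $\la T,\nu_\lambda\ra=-(n-1)\lambda f/|H|$. For any $\lambda\ne0$, \eqref{HK} becomes the inequality of \cite{B}; see also \cite{LX}:
\[
(n-1)\int_\Sigma\frac f{|H|}\ge n\int_\Omega f\,dV_g .
\]

(2) Let $L=e_n^H+e_{n+1}^H$. As $\lambda\to\infty$, the form $\alpha_\lambda$ stays bounded and $\nu_\lambda/\lambda\to(n-1)L/|H|$. Dividing \eqref{HK} by $(n-1)\lambda^2$, we obtain
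\[
(n-1)\int_\Sigma\frac{\la T,L\ra}{\la H,L\ra}\ge n\int_\Omega f\,dV_g .
\]
By Lemma \ref{Minkowski}, this is the inequality of \cite{WWZ} in the spherically symmetric case, here under different hypotheses on $\Sigma$.

(3) For $\lambda=0$, \eqref{HK} reads $\int_\Sigma\alpha_H(T^\top)\ge0$. Apply it in $\R^{n,1}$ to the graph of $\epsilon\tau$ over a mean convex hypersurface of $\R^n$ with second fundamental form $h$. By the linearization of $\alpha_H$ in \cite{CWW}, the coefficient of $\epsilon^2$ gives
\[
\int\Big[\frac{(\Delta\tau)^2}{|H|}-h(\na\tau,\na\tau)\Big]\ge0 .
\]
This is the inequality of \cite{MTX}, which was extended to static manifolds in \cite{KM}.
\end{remark}

\section{Rigidity for \eqref{equation}}
In spherical symmetry, the Minkowski formula turns $\E_\lambda$ into an expression linear in $\alpha_\lambda$. This yields the following strengthening of Theorem \ref{main}.

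\begin{theorem}\label{strong}
Let $(V,\bar g)$ satisfy Assumption \ref{assumption}, and let $\Sigma$ be connected and acausal with spacelike mean curvature vector. Then for every $\lambda\in\R$,
\begin{equation}\label{torsion}
\int_\Sigma\Big[\alpha_\lambda(T^\top)+\lambda\,Q(\alpha_\lambda^\sharp,N_\lambda)\Big]\ge0 .
\end{equation}
Equality holds if and only if $\Sigma$ lies in a standard $\lambda$-hyperboloid, and in that case $\alpha_\lambda=0$.
\end{theorem}
\begin{proof}
In case (ii), pass to the spacetime given by Lemma \ref{core}. This changes nothing near $\Sigma$. On $\{r\ge b\}$ it leaves the family of hypersurfaces \eqref{hyperboloid} unchanged.

By Lemma \ref{span}, Theorem \ref{inequality} applies to $\Sigma$. The two formulas of Lemma \ref{Minkowski} give
\[
-(n-1)\lambda\int_\Sigma\la T,\nu_\lambda\ra-n(n-1)\lambda^2\int_\Omega f\,dV_g=\lambda\int_\Sigma Q(\alpha_\lambda^\sharp,N_\lambda).
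\]
So the left side of \eqref{torsion} equals $\E_\lambda(\Sigma)$, and it is nonnegative.

If it vanishes, $\Sigma$ bounds a connected graph $M$ with $K=\lambda\gamma$. Let $r_*=\max_\Sigma r$. If $G(r_*)>0$, which is always so in case (ii), then Lemma \ref{umbilical} shows that $t-\phi_\lambda(r)$ is constant on $\Sigma$. If $G(r_*)=0$, then $M$ lies in the region $\{r\le r_*\}$ of constant curvature and is a standard $\lambda$-hyperboloid by definition.

Conversely, suppose that $\Sigma$ lies in a spacelike hypersurface with $K=\lambda\gamma$. Its normal satisfies $D_XN=\lambda X$ for all $X\in T\Sigma$. Hence $N=N_\lambda$ and $\alpha_\lambda=0$, and equality holds in \eqref{torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{boost} and \eqref{gauge}, each of (a) and (b) says that $\alpha_\lambda=0$. This implies equality in \eqref{torsion}, and hence (c). Conversely, (c) implies $\alpha_\lambda=0$ by Theorem \ref{strong}.
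\end{proof}

\begin{remark}
Theorem \ref{main} fails for immersed submanifolds. A Wente torus \cite{We} in a time slice of $\R^{3,1}$ has constant $|H|$ and $\alpha_H=0$, so it solves \eqref{equation} for every $\lambda$. It lies in no hyperboloid with $\lambda\neq0$, since the sections of such a hyperboloid by time slices are round spheres.
\end{remark}

\section{Submanifolds whose mean curvature vector has constant norm}
When $|H|$ is constant, equation \eqref{equation} does not depend on $\lambda$. A solution then lies in a whole family of hyperboloids.

\begin{proof}[Proof of Theorem \ref{constant norm}]
The hypothesis forces equality in \eqref{torsion} for $\lambda=0$. Hence $\alpha_H=0$, and $\Sigma$ lies in a standard $0$-hyperboloid. Since $|H|$ is constant, \eqref{equation} holds with $\lambda=1$ as well. By Theorem \ref{main}, $\Sigma$ also lies in a standard $1$-hyperboloid.

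If $G(\max_\Sigma r)>0$, this means that $t$ and $t-\phi_1(r)$ are both constant on $\Sigma$. As $\phi_1$ is strictly increasing, $r$ is constant. Otherwise $\Sigma$ lies in a totally geodesic hypersurface of a region of constant curvature. It is umbilical with respect to $N_0$ and $N_1$, which span its normal bundle, so it is a totally umbilical round sphere.

For the last assertion, note that $\int_\Sigma\alpha_H(T^\top)=\int_\Sigma t\,\dv(f^2\alpha_H)$.
\end{proof}

\begin{remark}
By \eqref{equation} and \eqref{CNNC}, a submanifold with constant $|H|>0$ in a time slice, a standard hyperboloid or a standard null cone has $\alpha_H=0$. Embedded hypersurfaces of the first two, and cross sections of the third, are acausal. Under Assumption \ref{assumption}, Theorem \ref{constant norm} therefore gives a single proof of the corresponding theorems of Brendle \cite{B}, Wolff \cite{Wo}, and Chen and Wang \cite{CW}. On the null cone, the argument of \cite{CW} needs only the weaker condition $G\ge0$.
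\end{remark}

\begin{remark}
If $\Sigma$ lies in any hypersurface of the form $t=\phi(r)$, then $f^2dt$ is exact on $\Sigma$. In that situation the unweighted condition $\dv\alpha_H=0$ also implies $\int_\Sigma\alpha_H(T^\top)=0$, and Theorem \ref{constant norm} applies.
\end{remark}

\appendix
\section{The Dirichlet problem in static spacetimes}
The following statement belongs to the existence theory of Bartnik and Simon \cite{BS} and Bartnik \cite{Ba}. Since regularity up to the boundary is essential above, we include a proof. It adapts the gradient estimate of \cite{Ba}.

\begin{prop}\label{Dirichlet}
Let $\Omega\subset B$ be a compact connected domain with smooth nonempty boundary, and let $u_0\in C^\infty(\Omega)$ satisfy $f|du_0|_g<1$ on $\Omega$. For each $\lambda\in\R$ there is $u\in C^\infty(\Omega)$, with $f|du|_g<1$ on $\Omega$ and $u=u_0$ on $\pl\Omega$, whose graph has $\tr K=n\lambda$.
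\end{prop}
\begin{proof}
For $s\in[0,1]$ consider
\[
\dv_g\bigg(\frac{f^2\na^gu}{\sqrt{1-f^2|du|_g^2}}\bigg)=sn\lambda f\ \text{ in }\Omega,\qquad u=su_0\ \text{ on }\pl\Omega .
\]
By \eqref{graph}, the equation says that $\tr K=sn\lambda$. It is solved by $u=0$ when $s=0$. Its linearization is elliptic and has no zeroth order term, so the set of $s$ admitting a smooth spacelike solution is open. To prove that this set is closed, it suffices to bound $v$ independently of $s$. The equation is then uniformly elliptic, and the global $C^{1,\alpha}$ and Schauder estimates \cite[Chapters 13 and 6]{GT} bound all derivatives.

Let $M$ be the graph of a solution. Below, $c$ and $C$ are positive constants depending only on $\Omega,g,f,u_0$ and $\lambda$, and $\na,\Delta$ refer to $M$. Put $\psi=t-su_0$. Then $\psi=0$ on $\pl M$ and $|\psi|\le C$ on $M$. By \eqref{graph}, $N(\psi)\ge vf^{-2}(1-f|du_0|_g)$. Since $|\na\psi|^2=N(\psi)^2+\la D\psi,D\psi\ra$, we have $|\na\psi|\ge cv$ wherever $v$ is large.

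Let $X$ be a unit tangent vector of $M$. By \eqref{tilt}, each of $N$, $X$ and $X\wedge N$ has length at most $Cv$ in the Riemannian metric $f^2dt^2+g$. The tensor $DT$ is skew, and $X(v)=-\la D_XT,N\ra-K(X,Y)$. Together with \eqref{Jacobi}, this gives
\begin{equation}\label{estimates}
|X(v)+K(X,Y)|\le Cv,\qquad \Delta v\ge(|K|^2-Cv^2)v,\qquad |\Delta\psi|\le Cv^2 .
\end{equation}
Note also that $|Y|^2=v^2-f^2$.

Fix a large $a\ge1$, and let $p$ be a maximum point of $\log v+a|\psi|$. We claim that $v(p)\le C$, which bounds $v$ on $M$. Suppose instead that $v(p)$ is large.

Assume first that $p$ is an interior point. One of the functions $\log v\pm a\psi$ has a maximum there. Hence $|\na\log v|=a|\na\psi|$ and
\[
0\ge|K|^2-a^2|\na\psi|^2-Cav^2\qquad\text{at }p .
\]
Let $k$ be the largest absolute value of a principal curvature. The first inequality in \eqref{estimates} gives $k\ge a|\na\psi|-C$. As $\tr K$ is bounded,
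\[
|K|^2\ge k^2+\frac{(k-C)^2}{n-1}\ge\Big(1+\frac1n\Big)a^2|\na\psi|^2-C .
\]
It follows that $c^2a^2v^2/n\le Cav^2$, which is false for large $a$.

Assume next that $p\in\pl M$. Then both functions $\log v\pm a\psi$ have a maximum at $p$. So the derivatives of $v$ along $\pl M$ vanish at $p$, and
\[
\nu(\log v)\ge a|\nu(\psi)|=a|\na\psi|\ge cav .
\]
The boundaries $\pl M$, $0\le s\le1$, form a fixed compact family of spacelike submanifolds. Thus $|T^\top|\le C$, and $|K(X,X')|\le Cv$ for unit vectors $X,X'$ tangent to $\pl M$. Since $\tr K$ is bounded, $|K(\nu,\nu)|\le Cv$ as well. We have $Y=T^\top+\la T,\nu\ra\nu$ with $v/2\le|\la T,\nu\ra|\le v$. The first inequality in \eqref{estimates}, with $X$ tangent to $\pl M$, now yields $|K(X,\nu)|\le C$. The same inequality with $X=\nu$ then yields $|\nu(\log v)|\le Cv$. This is again a contradiction for large $a$, and the claim follows.
\end{proof}

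\begin{thebibliography}{99}
\bibitem{A} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large I}, Vestnik Leningrad. Univ. 11 (1956), 5--17.
\bibitem{ABC} L. J. Al\'ias, A. Brasil Jr. and A. G. Colares, \emph{Integral formulae for spacelike hypersurfaces in conformally stationary spacetimes and applications}, Proc. Edinb. Math. Soc. 46 (2003), 465--488.
\bibitem{Ba} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. 94 (1984), 155--175.
\bibitem{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.
\bibitem{BJ} H. Bray and J. Jauregui, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass}, arXiv:1310.8638.
\bibitem{B} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.
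\bibitem{CWW} P.-N. Chen, M.-T. Wang and Y.-K. Wang, \emph{Rigidity of time-flat surfaces in the Minkowski spacetime}, arXiv:1310.6081.
\bibitem{CW} P.-N. Chen and Y.-K. Wang, \emph{Two rigidity results for surfaces in Schwarzschild spacetimes}, arXiv:2306.07477.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{An Alexandrov theorem in Minkowski spacetime}, arXiv:1909.04900.
\bibitem{KM} K.-K. Kwong and P. Miao, \emph{A functional inequality on the boundary of static manifolds}, arXiv:1602.00194.
\bibitem{KW} K.-K. Kwong and X. Wang, \emph{Generalized Alexandrov theorems in spacetimes with integral conditions}, arXiv:2307.09287.
\bibitem{LX} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, arXiv:1603.02201.
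\bibitem{MM} P. O. Mazur and E. Mottola, \emph{Gravitational vacuum condensate stars}, Proc. Natl. Acad. Sci. USA 101 (2004), 9545--9550.
\bibitem{MTX} P. Miao, L.-F. Tam and N. Xie, \emph{Critical points of Wang--Yau quasi-local energy}, Ann. Henri Poincar\'e 12 (2011), 987--1017.
\bibitem{Mo} S. Montiel, \emph{An integral inequality for compact spacelike hypersurfaces in de Sitter space and applications to the case of constant mean curvature}, Indiana Univ. Math. J. 37 (1988), 909--917.
\bibitem{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.
\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana 3 (1987), 447--453.
\bibitem{SW} D. Sudarsky and R. M. Wald, \emph{Mass formulas for stationary Einstein--Yang--Mills black holes and a simple proof of two staticity theorems}, Phys. Rev. D 47 (1993), R5209--R5213.
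\bibitem{WWZ} M.-T. Wang, Y.-K. Wang and X. Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. 105 (2017), 249--290.
\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.
\bibitem{We} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. 121 (1986), 193--243.
\bibitem{Wo} M. Wolff, \emph{On effects of the null energy condition on totally umbilic hypersurfaces in a class of static spacetimes}, Ann. Global Anal. Geom. 66 (2024), article 10.
\end{thebibliography}

\end{document}
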